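# Uniform Matching Lemma for Lossy Compression with Finitely Many Proposals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The importance matching lemma of Phan, Khisti and Louizos (2024) bounds the probability that two parties select different samples from $N$ shared proposals. It needs bounded importance weights and a finite negative moment, and it reaches the bound of the Poisson matching lemma only as $N\to\infty$. We show that the Poisson bound holds with no correction, for every $N$ and arbitrary weights, if the exponential variables are replaced by uniform ones and the encoder may declare an erasure. We also bound the probability of a match with erasures counted as errors. For every $N\ge2$, no selection scheme can improve this bound anywhere without violating it elsewhere. For nonnegatively correlated targets it is pointwise optimal among continuous bounds. Pointwise optimality fails under strong negative correlation, and the scheme that shows this disproves a conjecture of Rivest on correlated sampling. We apply the lemma to lossy compression with side information at the decoder.

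## 1 INTRODUCTION

Many distributed compression schemes rest on one primitive. An encoder and a decoder share samples from a proposal distribution $p_Y$. The encoder selects an index $U_P$ using a target $P$, the decoder selects $U_Q$ using a target $Q$, and decoding succeeds if the indices agree. Write $a=dP/dp_Y$ and $b=dQ/dp_Y$ for the importance weights, and $Y$ for the encoder's sample. With infinitely many proposals, the *Poisson matching lemma* (PML) of Li and Anantharam (2021) gives

$$\Pr(U_P\ne U_Q\mid Y=y)\le 1-\Big(1+\frac{a(y)}{b(y)}\Big)^{-1}.\tag{1}$$

An implementation can examine only a finite number $N$ of proposals. For this case, the *importance matching lemma* (IML) of Phan, Khisti and Louizos (2024, Theorems 2 and 3) gives

$$\Pr(U_P\ne U_Q\mid Y=y)\le 1-\Big(1+\mu_y(N)\frac{a(y)}{b(y)}\Big)^{-1}.\tag{2}$$

IML assumes $a,b\le\omega$, and its factor $\mu_y(N)$ contains a term of order $\omega^3/N$. The factor is finite only if $E_{p_Y}[a^{-4}]<\infty$. This condition fails for $p_Y=\mathcal N(0,\sigma^2)$ and $P=\mathcal N(x,s^2)$ whenever $s^2<4\sigma^2/5$, which covers the Gaussian experiments of that paper.

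We remove the factor and both hypotheses, and determine in what sense the result is best possible. Our contributions are:

- We prove the *uniform matching lemma* (UML). It gives (1), together with its list and conditional versions, for every $N$ whenever the encoder does not erase. The erasure probability is explicit, and is at most $(1-1/\omega)^N$ if $a\le\omega$. We show that erasures are necessary for such a statement.
- We give an unconditional matching bound and prove converses against all schemes with $N$ proposals. The bound is Pareto optimal over the whole parameter range, and pointwise optimal under nonnegative correlation.
- We show that pointwise optimality cannot hold over the whole range, and disprove Rivest's conjecture.
- We obtain a Wyner–Ziv bound for every $N$. We also improve (2) for the original importance sampling rule.

**Related Work.**

*Sampling from Finitely Many Proposals.* The selection rule we use is known. It is the *uniform race* of Shin, Pang and Jun (2026), and the size-one case of priority sampling (Duffield et al., 2007). It has the same law as depth-limited A* coding with a global bound (Flamich and Wells, 2024), since the first $N$ Poisson arrivals are sorted uniform variables up to scale. Shin et al. find the law of the winner given its score, and the minimax sampling error $(1-1/\omega)^N$. These results concern a single target. We add an erasure rule and analyze two targets jointly.

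*Matching Lemmas.* Phan and Khisti (2025) prove a matching lemma for ensemble rejection sampling. Their samples are exact, but the scheme uses a random number of batches of size $N$, assumes bounded weights, and has corrections of order $1/N$. Rowan, Phan and Khisti (2026) extend PML to several decoders, with infinitely many proposals. We know of no earlier converse for matching with a fixed number of proposals.

*Correlated Sampling.* With no limit on proposals, Moulton and Jiang (2018) prove that the exponential race is Pareto optimal. Bavarian et al. (2020) prove that MinHash is optimal for independent and positively correlated sets. Our two converses adapt these arguments. Bavarian et al. leave open both the negatively correlated case and Rivest's conjecture.

## 2 SELECTION WITH UNIFORM VARIABLES

### 2.1 Problem Setup

Let $P,Q\ll p_Y$ be distributions on a standard Borel space, with weights $a,b$ as above. The parties share $Y_1,\dots,Y_N$, drawn i.i.d. from $p_Y$, and each knows only its own target. For $y$ with $a(y),b(y)>0$, define

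$$m(y)=E\left[\max\Big\{\frac{a(Y_1)}{a(y)},\frac{b(Y_1)}{b(y)}\Big\}\right].$$

Both weights have mean one, so

$$\max\Big\{\frac1{a(y)},\frac1{b(y)}\Big\}\le m(y)\le\frac1{a(y)}+\frac1{b(y)}.\tag{3}$$

With infinitely many proposals, the Poisson construction has a match at $y$ with density exactly $1/m(y)$ relative to $p_Y$ (Moulton and Jiang, 2018; Li and Anantharam, 2021). Its counterpart for $N$ proposals will be

$$h_N(m)=\frac{1-(1-m)_+^N}{m},\qquad x_+=\max\{x,0\}.$$

This function equals $\sum_{i=0}^{N-1}(1-m)^i$ for $m\le1$ and $1/m$ for $m\ge1$. In particular it is nonincreasing. We set $h_N(\infty)=0$.

### 2.2 Selection Scheme

The parties also share i.i.d. variables $S_1,\dots,S_N\sim\mathrm{Unif}(0,1)$, independent of the proposals. Let

$$\varphi(t)=\Pr\big(S_1>t\,a(Y_1)\big)=E\big[(1-t\,a(Y_1))_+\big]\ \ge\ 1-t.$$

1. *Index Selection.* With $S/0=\infty$ and ties broken by the smallest index, the parties choose
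$$U_P=\arg\min_{1\le i\le N}\frac{S_i}{a(Y_i)},\qquad U_Q=\arg\min_{1\le i\le N}\frac{S_i}{b(Y_i)}.\tag{4}$$
Put $Y=Y_{U_P}$ and $\Theta=S_{U_P}/a(Y)$.

2. *Erasure.* If $\Theta<1$, the encoder accepts with probability $\big((1-\Theta)/\varphi(\Theta)\big)^{N-1}$, using a fresh coin. In all other cases it erases. We write $\mathsf{acc}$ for the event of acceptance.

## 3 UNIFORM MATCHING LEMMAS

### 3.1 Uniform Matching Lemma

Let $K$ be the rank of the index $U_P$ when the ratios $S_i/b(Y_i)$ are sorted in increasing order. Thus $K=1$ exactly when $U_P=U_Q$.

**Theorem 1.** *For every $N\ge1$ and all $P,Q\ll p_Y$,*

$$\Pr(\mathsf{acc},\,Y\in dy)=\Big(1-\big(1-1/a(y)\big)_+^N\Big)P(dy).\tag{5}$$

*On the set where $a,b>0$,*

$$\Pr(\mathsf{acc},\,U_P=U_Q,\,Y\in dy)\ \ge\ h_N(m(y))\,p_Y(dy).\tag{6}$$

*For $P$-almost every $y$ and every integer $j\ge1$,*

$$\Pr(K>j\mid\mathsf{acc},\,Y=y)\le\left(1-\Big(1+\frac{a(y)}{b(y)}\Big)^{-1}\right)^{j}.\tag{7}$$

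The proof is in Section A of the supplementary material. For $j=1$, inequality (7) is (2) with $\mu_y(N)=1$. For $j>1$ it is the list bound of Li and Anantharam (2021), now with finitely many proposals.

**Remark 1.** Bound (6) remains true when the event $\mathsf{acc}$ is dropped. To use it, one only runs step 1, which needs neither $\varphi$ nor normalized weights. The loss relative to infinitely many proposals is the factor $1-(1-m)_+^N$. Truncating the Poisson process after $N$ points and applying a union bound gives the strictly smaller density $1/m-a\,(a/(1+a))^N$.

**Remark 2.** By (5), the erasure probability is $E_P[(1-1/a)_+^N]$, which always tends to zero. If $a\le\omega$, it is at most $(1-1/\omega)^N$. This is the best possible worst case: if $P$ is $p_Y$ conditioned on a set of mass $1/\omega$, it is the probability that no proposal lies in that set. For bounded weights one may also simply accept when $\Theta\le1/\omega$. The accepted sample then has law $P$ (Shin et al., 2026), and (7) holds with the same proof.

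Without erasures, no useful scheme satisfies a bound of the form (2) for all bounded weights.

**Proposition 1.** *Let $p_Y$ be uniform on $2N$ symbols. Consider any scheme in which both parties always select an index. Suppose it satisfies (2), with a finite factor, for all targets with $a\le2$ and $0<b\le2$. Then $U_Q$ is almost surely the same for any two such $Q$.*

The proof is in Section B.

### 3.2 Conditional Uniform Matching Lemma

Let $X$ be independent of the shared randomness. Given $X=x$, the encoder uses $P=p_{Y|X}(\cdot|x)$ and selects $Y$. Next, $Z$ is drawn from $p_{Z|X,Y}$, conditionally independently of everything else. Given $Z=z$, the decoder uses an arbitrary kernel $Q=Q_{Y|Z}(\cdot|z)$. Both kernels are absolutely continuous with respect to $p_Y$. Here $a$ and $b$ denote their jointly measurable densities, evaluated at $Y$.

**Theorem 2.** *For every $N\ge1$, almost surely,*

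$$\Pr(U_P\ne U_Q\mid\mathsf{acc},X,Y,Z)\le1-(1+a/b)^{-1}.$$

*For every measurable set $\mathcal D$,*

$$\Pr\big(U_P=U_Q,\ (X,Y,Z)\in\mathcal D\big)\ \ge\ E\left[\mathbb I\{(X,Y,Z)\in\mathcal D\}\,\frac{1-(1-1/a-1/b)_+^N}{1+a/b}\right],\tag{8}$$

*where the expectation is under the ideal law $p_X\,p_{Y|X}\,p_{Z|X,Y}$.*

The proof is in Section B.

### 3.3 Beyond Uniform Variables

The hypotheses of IML can also be weakened without changing its sampling rule.

**Proposition 2.** *Let $N\ge2$, take $S_i\sim\mathrm{Exp}(1)$ in (4), and never erase. On the set where $a,b>0$,*

$$\Pr(U_P=U_Q,\,Y\in dy)\ge\frac{N}{1+(N-1)m(y)}\,p_Y(dy).\tag{9}$$

*If $v=E[a(Y_1)^2]<\infty$, then (2) holds on this set with*

$$\mu_y(N)=\Big(1+\frac{a(y)}N\Big)\left(1+\frac{20v}{N}+\frac{N^2}{a(y)^2}\Big(1-\frac1v\Big)^{N-2}\right).\tag{10}$$

The proof is in Section C. The factor (10) does not depend on $Q$ and involves no negative moment. If $a\le\omega$, then $v\le\omega$, so the leading correction drops from order $\omega^3/N$ to order $\omega/N$.

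Bound (9) is attained in the limit where $P=Q$, the symbol $y$ has vanishing mass, and the weight is constant elsewhere. For $m<1$ it is smaller than $h_N(m)=N\,E[1/(1+\mathrm{Bin}(N-1,m))]$, by Jensen's inequality. Thus exponential variables do not achieve (6).

## 4 OPTIMALITY

### 4.1 Problem Setup

We now allow arbitrary schemes. Each party outputs one of $Y_1,\dots,Y_N$, or an erasure. Its output may depend on its own target, all the proposals, and any further shared randomness, which can include private coins. We impose no constraint on the output distributions.

On a finite alphabet, the triple $(a(y),b(y),m(y))$ satisfies (3), with strict inequality on the right. We call such triples *admissible*. A nonnegative function $\Gamma$ on admissible triples is *achievable* if, for every finite alphabet and every $p_Y$ of full support, some scheme satisfies

$$\Pr(\text{both parties output }y)\ \ge\ p_Y(y)\,\Gamma\big(a(y),b(y),m(y)\big)$$

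for all $P,Q$ and all $y$ with $a(y),b(y)>0$. By Theorem 1, $\Gamma(a,b,m)=h_N(m)$ is achievable.

### 4.2 Converse

**Theorem 3.** *Let $\Gamma$ be achievable with $N$ proposals.*

*(i) If $N\ge2$ and $\Gamma(a,b,m)\ge h_N(m)$ for all admissible triples, then equality holds for all of them.*

*(ii) If $\Gamma$ is continuous, then $\Gamma(a,b,m)\le h_N(m)$ for every admissible triple with $a,b\ge1$ and*

$$m\le\frac1a+\frac1b-\frac1{ab}.\tag{11}$$

The proof is in Section D. To interpret (11), let $P$ and $Q$ be $p_Y$ conditioned on sets $A$ and $B$. Then $m=p_Y(A\cup B)$, and (11) says that $A$ and $B$ are nonnegatively correlated.

Part (ii) also limits bounds that use only the two weights. If $\Gamma$ is continuous and does not depend on $m$, then for $a,b\ge1$,

$$\Gamma(a,b)\le h_N\Big(\frac1a+\frac1b-\frac1{ab}\Big)\le\frac{a+b}{a+b-1}\;h_N\Big(\frac1a+\frac1b\Big).\tag{12}$$

The second inequality holds because $m\,h_N(m)$ is nondecreasing.

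### 4.3 Negatively Correlated Targets

It is natural to expect that (11), and the factor in (12), can be removed. This is false.

**Theorem 4.** *Let $N\ge3$, and let $a_0,b_0>0$ satisfy $1/a_0+1/b_0\le1$. On every finite alphabet there is a scheme such that*

$$\Pr(\text{both parties output }y)\ \ge\ p_Y(y)\left[h_N\Big(\frac1{a_0}+\frac1{b_0}\Big)+\frac1{3a_0b_0}\right]$$

*for all $P,Q$ and all $y$ with $a(y)\ge a_0$ and $b(y)\ge b_0$.*

A suitable continuous function below this guarantee exceeds $h_N(m)$ when $(a,b)$ is slightly above $(a_0,b_0)$ and $m$ is close to $1/a+1/b$. By Theorem 3(i), any such gain forces a loss at other triples.

The scheme has a consequence for correlated sampling. Two parties hold sets $A,B\subseteq\{1,\dots,n\}$, where $|A|$, $|B|$ and $\ell=|A\cap B|$ are prescribed. Each must output a uniform element of its own set. Rivest conjectured that, for $\ell\ge2$, no strategy guarantees an agreement probability above the MinHash value $\ell/|A\cup B|$ (see Bavarian et al., 2020, Section 3).

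**Corollary 1.** *Let $n\ge3$, $\ell\ge1$, $\alpha=|A\setminus B|$, $\beta=|B\setminus A|$ and $\nu=n-|A\cup B|$. There is a strategy with uniform outputs whose agreement probability is*

$$\frac{\ell}{|A\cup B|}+\frac{\ell\,\big[\alpha\beta-(\ell-1)(\alpha+\beta+3\nu)\big]}{n(n-1)(n-2)}.$$

*For $n=7$, $|A|=4$, $|B|=5$ and $\ell=2$, this equals $31/105>2/7$. Hence Rivest's conjecture is false.*

Both results are proved in Section E.

## 5 LOSSY COMPRESSION WITH SIDE INFORMATION

### 5.1 Problem Setup

The encoder observes a source $V$ and sends $\log L$ bits, with logarithms to base 2. The decoder observes side information $T$. Fix a test channel $p_{W|V}$ with $T\to V\to W$, a reconstruction function $\tilde g(W,T)$, and a distortion measure $d$. We assume only that $p_{V,W}\ll p_V\times p_W$, so that the information densities $i(V;W)$ and $i(T;W)$ exist.

### 5.2 Coding Scheme

We use the scheme of Phan et al. (2024) with uniform variables $S_i$. The proposals are pairs $Y_i=(W_i,l_i)$, where $W_i\sim p_W$ and $l_i$ is an independent uniform label in $\{1,\dots,L\}$.

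1. *Encoding.* The encoder applies (4) with target $p_{W|V}(\cdot|V)\times\mathrm{Unif}\{1,\dots,L\}$ and sends $l_{U_P}$. It never erases.
2. *Decoding.* The decoder applies (4) with target $p_{W|T}(\cdot|T)\times\delta_{l_{U_P}}$ and outputs $\hat V=\tilde g(W_{U_Q},T)$.

**Proposition 3.** *For all $N,L\ge1$ and every distortion level $D$,*

$$\Pr\big(U_P\ne U_Q\text{ or }d(V,\hat V)>D\big)\le E\left[1-\frac{\mathbb I\{d(V,\tilde g(W,T))\le D\}\,(1-\varepsilon_N)}{1+L^{-1}2^{\,i(V;W)-i(T;W)}}\right],$$

*where*

$$\varepsilon_N=\big(1-2^{-i(V;W)}-L^{-1}2^{-i(T;W)}\big)_+^N\le\exp\big(-N2^{-i(V;W)}\big).$$

The proof is in Section B. Setting $\varepsilon_N=0$ gives the bound of Li and Anantharam (2021) for infinitely many proposals. The expectation is under the ideal law of $(V,W,T)$, so the bias of the sampler is already accounted for. The bound applies in particular to Gaussian sources and test channels.

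## 6 CONCLUSIONS

With uniform variables and an erasure rule, the Poisson matching bound holds for any number of proposals and arbitrary importance weights. A budget of $N$ proposals costs at most the factor $1-(1-m)_+^N$ in matching density. This guarantee is Pareto optimal everywhere and pointwise optimal under (11).

We have not determined the pointwise optimum for triples that violate (11). Theorem 4 shows that it can exceed $h_N(m)$, and (12) limits the gain for bounds that use only the weights. It would be interesting to find the exact correlation at which a gain first becomes possible.

## References

M. Bavarian, B. Ghazi, E. Haramaty, P. Kamath, R. L. Rivest and M. Sudan (2020). Optimality of correlated sampling strategies. *Theory of Computing* 16(12):1–18.

N. Duffield, C. Lund and M. Thorup (2007). Priority sampling for estimation of arbitrary subset sums. *Journal of the ACM* 54(6).

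G. Flamich and L. Wells (2024). Some notes on the sample complexity of approximate channel simulation. arXiv:2405.04363.

C. T. Li and V. Anantharam (2021). A unified framework for one-shot achievability via the Poisson matching lemma. *IEEE Transactions on Information Theory* 67(5).

R. Moulton and Y. Jiang (2018). Maximally consistent sampling and the Jaccard index of probability distributions. arXiv:1809.04052.

B. Phan and A. Khisti (2025). Channel simulation and distributed compression with ensemble rejection sampling. *NeurIPS*. arXiv:2510.05552.

B. Phan, A. Khisti and C. Louizos (2024). Importance matching lemma for lossy compression with side information. *AISTATS*. arXiv:2401.02609.

J. Rowan, B. Phan and A. Khisti (2026). One-shot broadcast joint source-channel coding with codebook diversity. arXiv:2601.10648.

S. Shin, J. Pang and K.-S. Jun (2026). Uniform race: parameter-free approximate rejection sampling. arXiv:2609.34639.

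M. H. Yassaee, M. R. Aref and A. Gohari (2013). A technique for deriving one-shot achievability results in network information theory. *ISIT*.

# Supplementary Material

## A Proof of Theorem 1

Ties between finite ratios have probability zero, and we ignore them. When $y$ is fixed, we abbreviate $a=a(y)$, $b=b(y)$ and $m=m(y)$.

**Step 1: the accepted sample.** Acceptance implies $a(Y)>0$. Given $Y_i=y$ with $a>0$, the ratio $S_i/a$ has density $a$ on $(0,1/a)$. If this ratio equals $t$, index $i$ wins with probability $\varphi(t)^{N-1}$. Multiplying by the acceptance probability and summing over $i$ gives

$$\Pr(\mathsf{acc},\,Y\in dy,\,\Theta\in dt)=P(dy)\,N(1-t)^{N-1}\,\mathbb I\{0<t<\tau\}\,dt,\qquad\tau=\min\{1,1/a\}.\tag{13}$$

Integrating over $t$ proves (5).

The acceptance probability depends only on $\Theta$. Hence, given $\mathsf{acc}$, $U_P=i$, $Y=y$ and $\Theta=t$, the other $N-1$ pairs are independent. Each has the law of $(Y',S')\sim p_Y\times\mathrm{Unif}(0,1)$ conditioned on $S'>t\,a(Y')$.

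**Step 2: the decoder's ranking.** If $b=0$, then (7) is trivial, so assume $b>0$. Put

$$r=E\Big[\Big(\frac ab\,b(Y')-a(Y')\Big)_+\Big]=am-1\le\frac ab.$$

Since $S_i=ta$, another pair precedes $i$ in the decoder's order exactly when $S'<t(a/b)\,b(Y')$. Under the conditioning of Step 1, this has probability

$$\frac{\Pr\big(t\,a(Y')<S'<t(a/b)\,b(Y')\big)}{\varphi(t)}\le\frac{tr}{1-t}.$$

Here we used that $S'$ has density at most one and that $\varphi(t)\ge1-t$. The right side is below one for $t<\gamma:=1/(1+r)$. Therefore the conditional probability of $K\le j$ is at least

$$\psi_j(t)=\begin{cases}\Pr\big(\mathrm{Bin}(N-1,\tfrac{tr}{1-t})\le j-1\big),&t<\gamma,\\[2pt]0,&t\ge\gamma.\end{cases}$$

This function is nonincreasing in $t$. For $j\le N$ and $t<\gamma$,

$$N(1-t)^{N-1}\psi_j(t)=\sum_{k=0}^{j-1}N\binom{N-1}{k}(rt)^k\big(1-(1+r)t\big)^{N-1-k}.\tag{14}$$

**Step 3: integration.** Take $j=1$. By (13) and (14), the density in (6) is at least

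$$a\int_0^{\min\{1/a,\gamma\}}N\big(1-(1+r)t\big)^{N-1}dt=\frac a{1+r}\left(1-\Big(1-\frac{1+r}a\Big)_+^N\right)=h_N(m).$$

For (7), we may assume $j\le N$, since $K\le N$. Given $\mathsf{acc}$ and $Y=y$, the law of $\Theta$ is the density $N(1-t)^{N-1}$ on $(0,1)$, conditioned on $t<\tau$. This conditioning can only increase the mean of a nonincreasing function. Hence

$$\Pr(K\le j\mid\mathsf{acc},Y=y)\ge\int_0^1N(1-t)^{N-1}\psi_j(t)\,dt=\sum_{k=0}^{j-1}\frac{r^k}{(1+r)^{k+1}}=1-\Big(\frac r{1+r}\Big)^j.$$

The integral is evaluated by substituting $u=(1+r)t$ in (14) and using $\int_0^1N\binom{N-1}ku^k(1-u)^{N-1-k}du=1$. Since $r\le a/b$, this proves (7). ∎

## B Proofs of Proposition 1, Theorem 2 and Proposition 3

**Proposition 1.** Let $A$ be a set of $N$ symbols, and let $P$ be uniform on $A$, so that $a\le2$. If no proposal lies in $A$, the encoder outputs some $y$ with $a(y)=0$. For such $y$, the right side of (2) is zero. On this event we therefore have $U_Q=U_P$ almost surely, for every allowed $Q$.

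Any $N$ proposals miss some set of $N$ symbols. So these finitely many events cover the sample space, and on each of them $U_Q$ does not depend on $Q$. ∎

**Theorem 2.** Given $(X,Y)$, the variable $Z$ is independent of the shared randomness and the acceptance coin. Conditioning on $Z=z$ therefore leaves unchanged the conditional laws found in Step 1 of Section A. Those laws do not involve $Q$, so Steps 2 and 3 apply with $Q=Q_{Y|Z}(\cdot|z)$. This proves the first claim.

By (3) and the monotonicity of $h_N$, the same steps give

$$\Pr(U_P=U_Q,\,X\in dx,\,Y\in dy,\,Z\in dz)\ge h_N\Big(\frac1a+\frac1b\Big)\,p_X(dx)\,p_Y(dy)\,p_{Z|X,Y}(dz|x,y).$$

Where $a>0$, we have $p_Y(dy)=p_{Y|X}(dy|x)/a$. Integrating over $\mathcal D$ proves (8). ∎

**Proposition 3.** Apply (8) with $X=V$, $Y=(W,l)$, $Z=(T,l)$ and $\mathcal D=\{d(V,\tilde g(W,T))\le D\}$. The required conditional independence holds because $(V,T)$ is independent of the shared randomness and $l$ is part of $Y$. The weights at $Y$ are $a=2^{i(V;W)}$ and $b=L\,2^{i(T;W)}$. Taking complements gives the claim. ∎

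## C Proof of Proposition 2

Fix $Y_1=y$, abbreviate $a=a(y)$ and $b=b(y)$, and put $M_i=\max\{a(Y_i)/a,\,b(Y_i)/b\}$. Both parties select index 1 exactly when $S_i>S_1M_i$ for all $i\ge2$. Given the proposals, this has probability $(1+\sum_{i\ge2}M_i)^{-1}$. Jensen's inequality, used as in Yassaee et al. (2013), and symmetry among the indices give (9).

Let $\Sigma_a=\sum_{i\ge2}a(Y_i)$ and $\Sigma_b=\sum_{i\ge2}b(Y_i)$. Given the proposals, $U_P=1$ has probability $a/(a+\Sigma_a)$. Since $\sum_{i\ge2}M_i\le\Sigma_a/a+\Sigma_b/b$,

$$\Pr(U_Q=1\mid U_P=1,Y_1,\dots,Y_N)\ge\Big(1+\frac ab\cdot\frac{\Sigma_b}{a+\Sigma_a}\Big)^{-1}.$$

Conditioning on $U_P=1$ reweights the other proposals in proportion to $1/(a+\Sigma_a)$. By Jensen's inequality, (2) therefore holds with the factor

$$\frac{E[\Sigma_b(a+\Sigma_a)^{-2}]}{E[(a+\Sigma_a)^{-1}]}\le(N-1)(a+N-1)\,E\big[(a+\Sigma')^{-2}\big],\tag{15}$$

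where $\Sigma'=\sum_{i\ge3}a(Y_i)$. For the inequality in (15), we applied Jensen's inequality to the denominator. In the term of the numerator containing $b(Y_i)$, we dropped $a(Y_i)$ from $\Sigma_a$ and used independence.

For $t>0$, the function $x\mapsto(1-e^{-tx})/x=\int_0^te^{-sx}ds$ is convex. Since $E_P[a(\cdot)]=v$,

$$E\big[1-e^{-ta(Y_2)}\big]=E_P\Big[\frac{1-e^{-ta(\cdot)}}{a(\cdot)}\Big]\ge\frac{1-e^{-tv}}v.$$

Thus $E[e^{-t\Sigma'}]\le E[e^{-tvJ}]$, where $J\sim\mathrm{Bin}(N-2,1/v)$. Using $x^{-2}=\int_0^\infty te^{-tx}dt$, we obtain

$$E\big[(a+\Sigma')^{-2}\big]\le E\big[(a+vJ)^{-2}\big]\le\frac{(1-1/v)^{N-2}}{a^2}+\frac{E[J^{-2};\,J\ge1]}{v^2}.$$

For $J\ge1$ we have $11J+6\le17J^2$, which is equivalent to

$$\frac1{J^2}\le\frac1{(J+1)(J+2)}+\frac{20}{(J+1)(J+2)(J+3)}.$$

Shifting the index in the binomial sum gives

$$E\Big[\frac1{(J+1)\cdots(J+k)}\Big]\le\frac{v^k}{(N-1)N\cdots(N-2+k)}.$$

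Combining the last three displays,

$$E\big[(a+\Sigma')^{-2}\big]\le\frac{(1-1/v)^{N-2}}{a^2}+\frac1{(N-1)N}\Big(1+\frac{20v}{N+1}\Big).$$

Substituting this into (15) gives (10). ∎

## D Proof of Theorem 3

Write $f_P$ for the encoder's output on target $P$, and $g_Q$ for the decoder's output on target $Q$. All these outputs are defined on the same proposals and shared randomness.

### D.1 Proof of part (i)

Following Moulton and Jiang (2018), we compare $P$ and $Q$ with a third target, proportional to the maximum of their rescaled weights.

**The instance.** Fix an admissible triple $(a,b,m)$ and put $c=1/a+1/b-m>0$. If $m\le1$, set $\epsilon=c$ and $\kappa=1$. If $m>1$, take $0<\epsilon<\min\{c,1\}$ and set $\kappa=(m-\epsilon)/(1-\epsilon)$. Consider the following alphabet, omitting symbols of mass zero.

| $x$ | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| $p_Y(x)$ | $\epsilon$ | $(m-1/b)/\kappa$ | $(m-1/a)/\kappa$ | $(c-\epsilon)/\kappa$ | $(1-m)_+$ |
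| $a(x)/a$ | $1$ | $\kappa$ | $0$ | $\kappa$ | $0$ |
| $b(x)/b$ | $1$ | $0$ | $\kappa$ | $\kappa$ | $0$ |

The masses sum to one, and both weights have mean one. Let $M(x)$ be the maximum of the last two rows. Then $E[M(Y_1)]=m$, so symbol $0$ has the triple $(a,b,m)$.

Let $R$ be the target with weight $w=M/m$. The third parameter of the triple at $x$ equals $m/M(x)=1/w(x)$ in each of these cases:

- the pair $(R,R)$ with $x\in\{0,1,2,3\}$;
- the pair $(P,R)$ with $x\in\{1,3\}$;
- the pair $(R,Q)$ with $x=2$.

Since $\Gamma\ge h_N$, in each case both parties output $x$ with probability at least $\pi(x):=p_Y(x)\,h_N(1/w(x))$.

**The slack.** Let $G$ be the event that some proposal differs from $4$, and put

$$\eta=\Pr(G)-\sum_{x=0}^3\pi(x).$$

If $m\le1$, both terms equal $1-(1-m)^N$, so $\eta=0$.

If $m>1$, then $\Pr(G)=1$ and $\pi(0)=\epsilon/m$. The symbols $1,2,3$ have total mass $1-\epsilon$ and common weight $w=(1-\epsilon/m)/(1-\epsilon)>1$. Hence

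$$\eta=(1-\epsilon/m)(1-1/w)^N\le\epsilon^N.$$

**The bound.** The events $E_x=\{f_R=g_R=x\}$, for $x\le3$, are disjoint subsets of $G$ with $\Pr(E_x)\ge\pi(x)$. Each of the events $\{f_R=x\}$ and $\{g_R=x\}$ lies in $G$ and avoids every $E_{x'}$ with $x'\ne x$. Each therefore has probability at most $\pi(x)+\eta$. The guarantees for $(P,R)$ and $(R,Q)$ now give

$$\Pr(g_R=x,\ f_P\ne x)\le\eta\quad(x=1,3),\qquad\Pr(f_R=2,\ g_Q\ne2)\le\eta.$$

If $f_P=g_Q=0$, then either one of these three events occurs, or $G\setminus(E_1\cup E_2\cup E_3)$ occurs. The latter has probability at most $\pi(0)+\eta$. Thus

$$\epsilon\,\Gamma(a,b,m)\le\Pr(f_P=g_Q=0)\le\epsilon\,h_N(m)+4\eta.$$

For $m\le1$ this is the claim. For $m>1$, divide by $\epsilon$ and let $\epsilon\to0$, using $N\ge2$. ∎

### D.2 Proof of part (ii)

The use of random sets, and the idea of revealing a common superset, come from Bavarian et al. (2020).

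Put $p=1/a$, $q=1/b$ and $c=p+q-m$. By (3) and (11), $pq\le c\le\min\{p,q\}$. Hence

$$\theta=pq/c,\qquad p'=c/q,\qquad q'=c/p$$

all lie in $(0,1]$.

Let $p_Y$ be uniform on $k$ symbols. Form a set $H$ by including each symbol independently with probability $\theta$. Given $H$, form $A$ and $B$ independently, keeping each element of $H$ independently with probability $p'$ and $q'$ respectively. A symbol then lies in $A$, $B$ and $A\cap B$ with probabilities $p$, $q$ and $c$.

Let $P$ and $Q$ be uniform on $A$ and $B$, using $p_Y$ if the set is empty. Let $s_k$ be the probability that both parties output the same element of $A\cap B$.

**Lower bound.** Summing the guarantee over $A\cap B$ gives

$$s_k\ge E\left[\frac{|A\cap B|}k\,\Gamma\Big(\frac k{|A|},\frac k{|B|},\frac{|A\cup B|}k\Big)\right],$$

where the integrand is zero if $A\cap B$ is empty. The law of large numbers, continuity and Fatou's lemma give $\liminf_k s_k\ge c\,\Gamma(a,b,m)$.

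**Upper bound.** Condition on $H$, the proposals and the shared randomness. Let $y_1,\dots,y_n$ be the distinct proposed symbols in $H$, and put

$$\alpha_i=\Pr(f_P=y_i\in A),\qquad\beta_i=\Pr(g_Q=y_i\in B).$$

Order the symbols so that $\beta_i$ is nonincreasing. The sets $A$ and $B$ are now independent, so the conditional success probability is $\sum_i\alpha_i\beta_i$.

The sum $\sum_{i\le j}\alpha_i$ is at most the probability that $A$ meets $\{y_1,\dots,y_j\}$. That probability equals $\sum_{i\le j}\alpha_i^*$, where $\alpha_i^*=p'(1-p')^{i-1}$. The same holds for $\beta$, with $\beta_i^*=q'(1-q')^{i-1}$. Both $\beta$ and $\alpha^*$ are nonnegative and nonincreasing, so two summations by parts give

$$\sum_{i\le n}\alpha_i\beta_i\le\sum_{i\le n}\alpha_i^*\beta_i\le\sum_{i\le n}\alpha_i^*\beta_i^*=p'q'\,\frac{1-z^n}{1-z},\qquad z=(1-p')(1-q').$$

If the proposals take $N'\le N$ distinct values, then $n\sim\mathrm{Bin}(N',\theta)$. Since $\theta(1-z)=m$ and $\theta p'q'=c$, the right side has mean $c\,h_{N'}(m)\le c\,h_N(m)$. Thus $s_k\le c\,h_N(m)$ for every $k$. Comparing the two bounds proves the claim. ∎

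## E Proofs of Theorem 4 and Corollary 1

**Two rules.** Suppose the encoder holds a set $A$, the decoder holds a set $B$, and they share a sequence of at least three symbols.

- In the *first-hit rule*, each party selects the first position whose symbol lies in its set, and erases if there is none.
- The *cyclic rule* differs only when exactly two of the first three symbols lie in a party's set. Write their positions as $\{i,i+1\}$ modulo 3. In that case the encoder selects $i+1$, while the decoder selects $i$.

The cyclic rule applies, inside a window of three positions, the smallest case of Rivest's strategy for sets with one common element (see Bavarian et al., 2020, Section 3).

A rule *succeeds* if both parties select the same position. Give each symbol a type: $\mathsf C$ (in both sets), $\mathsf E$ (only in $A$), $\mathsf D$ (only in $B$) or $\mathsf O$ (in neither).

If no $\mathsf C$ occurs among the first three symbols, success requires all three to be $\mathsf O$, and then the rules coincide. The table counts the successful orderings of each remaining multiset of three types.

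| Types | First-hit | Cyclic |
|---|---|---|
| $\mathsf{CCC}$, $\mathsf{CEE}$, $\mathsf{CDD}$ (each) | 1 | 1 |
| $\mathsf{COO}$, $\mathsf{CEO}$, $\mathsf{CDO}$ (each) | 3 | 3 |
| $\mathsf{CCE}$, $\mathsf{CCD}$ (each) | 2 | 1 |
| $\mathsf{CCO}$ | 3 | 0 |
| $\mathsf{CED}$ | 2 | 3 |

In the last row, the first-hit rule needs $\mathsf C$ to come first. The cyclic rule succeeds on the three rotations of $(\mathsf E,\mathsf C,\mathsf D)$.

**Theorem 4.** Let $A=\{y:a(y)\ge a_0\}$ and $B=\{y:b(y)\ge b_0\}$. By Markov's inequality, their masses satisfy $p\le1/a_0$ and $q\le1/b_0$. Let $c,\alpha,\beta,\nu$ be the masses of the types $\mathsf C,\mathsf E,\mathsf D,\mathsf O$. We may assume $c>0$.

On the sequence $Y_1,\dots,Y_N$, the first-hit rule succeeds with probability $c\,h_N(p+q-c)$. By the table, the cyclic rule changes this by $c\Delta$, where

$$\Delta=\alpha\beta-c(\alpha+\beta+3\nu)=pq-c(2\alpha+2\beta+c+3\nu)\ge pq-3c.$$

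Using a shared coin, the parties apply the cyclic rule with probability $1/3$ and the first-hit rule otherwise. Both rules depend only on types. Given success, the output therefore has law $p_Y$ conditioned on $A\cap B$. For $y\in A\cap B$ we obtain

$$\frac{\Pr(\text{both parties output }y)}{p_Y(y)}\ge h_N(p+q-c)+\frac{pq}3-c\ge h_N(p+q)+\frac{pq}3.$$

The last step uses $h_N'\le-1$ on $(0,1)$. For the same reason, the final expression is nonincreasing in each of $p$ and $q$ when $p+q\le1$. It is therefore at least its value at $(1/a_0,1/b_0)$. ∎

**Corollary 1.** Apply the cyclic rule to a uniformly random ordering of $\{1,\dots,n\}$. The law of each output is invariant under permutations of that party's set, so it is uniform on the set.

The first-hit rule succeeds with probability $\ell/|A\cup B|$. The first three symbols form a uniform ordered triple of distinct elements. Each ordering of $\mathsf{CED}$ corresponds to $\ell\alpha\beta$ such triples. Each ordering of $\mathsf{CCE}$, $\mathsf{CCD}$ and $\mathsf{CCO}$ corresponds to $\ell(\ell-1)\alpha$, $\ell(\ell-1)\beta$ and $\ell(\ell-1)\nu$ triples respectively. The table now gives the stated formula.

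For $(\ell,\alpha,\beta,\nu)=(2,2,3,0)$, the agreement probability is $2/7+2/210=31/105$. ∎
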